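# Sharp convergence rates for rational Krylov projection of algebraic Riccati equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simoncini (2016) expressed the residual of the rational Krylov method for the Riccati equation through a rational function, and left the convergence analysis open. We generalize her formula and carry out that analysis for passive $A$. Let $\rho_E^{2k}$ be the optimal Lyapunov rate with $k$ shifts. Lyapunov shifts give the Riccati rate $\rho_E^{k}$, with a residual bound independent of the control matrix $B$. In the worst case, no subspace chosen independently of $B$ has a better rate. Adding $o(k)$ shifts taken from the projected closed-loop spectrum restores the rate $\rho_E^{2k}$, which is optimal. The bounds are independent of the matrix order and need no smallness assumption.

## 1. Setting and previous results

Let $A\in\mathbb C^{n\times n}$, $B\in\mathbb C^{n\times m}$ and $0\ne C\in\mathbb C^{p\times n}$. We consider
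$$\operatorname{Ric}(X):=A^*X+XA-XBB^*X+C^*C=0 .$$
As in [17], $A$ is passive: its numerical range lies in a compact convex subset $E$ of the open left half-plane. We take $E$ to have more than one point. Matrix norms are spectral norms, and $\|f\|_E=\max_E|f|$. Put
$$\alpha=\min_E|\operatorname{Re}z|,\qquad a=\frac{2\max_E|z|}{\alpha},\qquad \beta=\frac{\|B\|\|C\|}{\alpha},\qquad \xi=\frac{\|C\|^2}{2\alpha}.$$
Thus $\|A\|\le a\alpha$ and $\xi\|B\|^2=\alpha\beta^2/2$.

There is a unique solution $X\ge0$, and $A_c=A-BK$ is stable, where $K=B^*X$ [12]. The formula $X=\int_0^\infty e^{tA^*}(C^*C-K^*K)e^{tA}dt$ gives $X\le\xi I$.

**The method.** For shifts $s_1,\dots,s_k$ with positive real parts, let
$$q(z)=\prod_{j=1}^k(z-s_j),\qquad r(z)=\prod_{j=1}^k\frac{z+\bar s_j}{z-s_j},\qquad \mathcal F=\{\nu/q:\ \nu\text{ a polynomial},\ \deg\nu\le k\}.$$
We call $r$ the Blaschke product of the shifts. It satisfies $|r|\le1$ in the left half-plane and $|r|=1$ on $i\mathbb R$. The block rational Krylov space $\mathcal K$ is spanned by the columns of $(Cf(A))^*$, $f\in\mathcal F$. It contains the columns of $C^*$ and has dimension at most $p(k+1)$.

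Let $V$ be an orthonormal basis of any space containing $\mathcal K$, and set
$$T=V^*AV,\quad B_V=V^*B,\quad C_V=CV,\quad P=VV^*,\quad Q=I-P,\quad L=V^*AQ .$$
The numerical range of $T$ lies in $E$. So the Riccati equation with data $(T,B_V,C_V)$ has a solution $0\le Y\le\xi I$, and $T_c=T-B_VK_V$ is stable, where $K_V=B_V^*Y$. The Galerkin approximation is $X_V=VYV^*$, with residual $R=\operatorname{Ric}(X_V)$. Since $PRP=QRQ=0$,
$$R=VYL+(VYL)^*,\qquad \|R\|=\|YL\|. \tag{1}$$
The matrix $(YL)^*$ is the "semi-residual" of [17].

**The Lyapunov rate.** Let $\tau_k$ be the infimum of $\|r\|_E$ over all choices of $k$ shifts. By submultiplicativity,
$$\rho_E:=\inf_k\tau_k^{1/k}=\lim_k\tau_k^{1/k}<1 .$$
We fix $\gamma\ge1$, $\rho\in(0,1)$ and Blaschke products $\Pi_\ell$ of degree $\ell$ with
$$\|\Pi_\ell\|_E\le\gamma\rho^\ell\qquad(\ell\ge1). \tag{2}$$
The poles of $\Pi_\ell$ are called *standard shifts*.

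Every $\rho\in(\rho_E,1)$ is possible in (2). For a disc, one repeated shift gives $\rho=\rho_E$ and $\gamma=1$. For $E=[-x_2,-x_1]$, Zolotarev's shifts give $\rho=\rho_E$ and $\gamma=2$, and $\rho_E\le\exp(-\pi^2/(2\log(4x_2/x_1)))$ [2].

**Previous results.**

* For $B=0$, standard shifts give the Galerkin rate $\rho^{2k}$. This is due to Druskin, Knizhnerman and Simoncini [8] and Beckermann [1]. Casulli and Robol [4] treat the block case.
* For $B\neq0$, the main theorem of [17] assumes real data, $C^*=c$ a single column, and $T_c$ diagonalizable. It states that
$$(YL)^*=\psi(A^*)\,cc^*V\,\psi(-T_c)^{-1},\qquad \psi(z)=\det(z-T)/q(z). \tag{3}$$
This gives no rate by itself, because $T_c$ depends on the computed solution. A Lyapunov rate is quoted in [17] under the assumption that the numerical ranges of all closed-loop matrices stay in a fixed disc.
* Later work treats solvability of the projected equation [19] and Petrov–Galerkin variants [3]. Xue and Zhang [18] recently gave a half-residual identity, a stability test and a local forward-error bound. The classical residual-to-error bound [10] is also local.
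* Convergence theorems exist for related problems: ADI-type Riccati iterations [13, 15], Krylov projection of differential Riccati equations [11], and discretizations of operator Riccati equations, for example [5]. The Zolotarev bounds of [14] concern off-diagonal singular values of $X$. They assume control of closed-loop numerical ranges, or a definite quadratic coefficient.

To my knowledge, the optimal Galerkin rate for general $B$ was not known. Nor had the closed-loop shifts proposed in [13, 17] been proved to improve the rate.

## 2. New results

The first theorem extends (3) to every block size, every numerator and every space containing $\mathcal K$, without diagonalizability.

**Theorem 1.** Let $\nu$ be a polynomial of degree at most $k+1$, and put $\psi=\nu/q$ and $M=-T_c^*$. Then
$$\nu(M)\,YL=q(M)\,\big[\,Y\psi(T)L+C_V^*C\psi(A)Q\,\big]. \tag{4}$$
Moreover,
$$YL=r(T_c)^*\,Y\,r(T)\,L,\qquad XQ=r(A_c)^*\,X\,r(A)\,Q. \tag{5}$$

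In the setting of (3), take $\nu(z)=\det(z-T)$. Then $\psi(T)=0$, and (4) is the adjoint of (3).

**Theorem 2 (arbitrary shifts).**

(a) For every $B$,
$$\|R\|\le\tfrac a2\|C\|^2\|r(T)\|\le\tfrac{1+\sqrt2}{2}\,a\,\|C\|^2\,\|r\|_E,\qquad \|X-X_V\|\le\Big(1+\frac{\beta^2}2\Big)\frac{\|R\|}{\alpha}.$$

(b) With $\Lambda=2+(1+\beta^2/2)(2a+\beta^2)$,
$$\|X-X_V\|\le\Lambda\|XQ\|\le\Lambda\,\xi\,\|r(A)\|\,\|r(A_c)\|.$$

(c) Suppose each shift is a convex combination of points $-\lambda$ or $-\bar\lambda$, where each $\lambda$ lies in $E$ or is an eigenvalue of some projected closed-loop matrix $T_c$. Then
$$\|r\|_E\le\Big(1-\frac{16}{(1+\beta)^2(3a+\beta^2)^2}\Big)^{k/2}.$$

By (a), standard shifts give the rate $\rho^k$. Part (b) is a quasi-optimality bound, since no matrix with range in $\operatorname{range}V$ is closer to $X$ than $\|XQ\|$. It also replaces the varying matrix $T_c$ by the fixed matrix $A_c$. By (a) and (c), the convex-hull greedy method of [13, 17] always converges geometrically.

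To double the exponent, we use the following rule. Let $\varphi$ map $\widehat{\mathbb C}\setminus E$ conformally onto the unit disc, with $\varphi(\infty)=0$. Put
$$t_0=\max_{\operatorname{Re}z\ge0}|\varphi(z)|\in(0,1),\qquad \sigma_\ell=\frac{1-t_0}{3\sqrt\ell}.$$

> **A round of length $\ell$.** Compute $T_c$ on the current space. Call an eigenvalue $\lambda\notin E$ of $T_c$ an *outlier* if $|\varphi(\lambda)|\le(1-\sigma_\ell)^2$. Append the $\ell$ poles of $\Pi_\ell$ to the shifts. Also append $-\bar\lambda$ for each outlier, repeated according to its algebraic multiplicity.

We start with no shifts, that is, with the space $\operatorname{range}C^*$. For an interval $E$, the outliers are the eigenvalues on or outside an explicit ellipse around $E$.

Let $\mathcal E_k=\max\{\|X-X_V\|/\xi,\ \|R\|/\|C\|^2\}$ for the space generated by the first $k$ shifts.

**Theorem 3 (main theorem).** There is a constant $c$, depending only on $E,\gamma,\rho$, such that the following hold for all $A,B,C$ as above.

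(a) With rounds of lengths $1,4,9,\dots$, for every $k\ge1$,
$$\mathcal E_k\le\rho^{2k}\exp\big(c\,m\,k^{2/3}\log(2+k+\beta)\big).$$

(b) Given $N\ge1$, use rounds of lengths $1,2,4,8,\dots$, shortening the last so that the lengths sum to $N$. The total number $k$ of shifts is at most $N+c\,m\sqrt N\log(2+N+\beta)$, and
$$\mathcal E_k\le\rho^{2k}\exp\big(c\,m\sqrt k\,\log(2+k+\beta)\big).$$

Thus $B$ affects only a lower-order term in the exponent, and its norm enters that term logarithmically. The next theorem shows that the exponents $k$ and $2k$ are both sharp.

**Theorem 4 (lower bounds).** Let $0<\rho'<\rho_E$. There are $c_0,b_0>0$, depending only on $E$ and $\rho'$, with the following property. For each $k\ge1$ there are a diagonal $A$ of order $k+5$ with spectrum in $E$, and a row $C$ with $\|C\|^2=5$, such that:

(a) For $B=0$, every $Z$ of rank at most $k$ satisfies $\|X-Z\|\ge c_0\rho_E^{2k}/(k+1)^2$.

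(b) For every subspace $\mathcal U$ of dimension at most $k$, there is a column $B$ with $\|B\|\le b_0$ such that every $Z$ with range in $\mathcal U$ satisfies $\|X-Z\|\ge c_0(\rho')^k$.

If $E$ is a real interval, then $A,B,C$ are real.

Part (b) covers every space built from $A$ and $C$ alone, including extended Krylov spaces and the adaptive spaces of [9]. So closed-loop information improves the worst-case exponent by a factor of two, even for real symmetric $A$ and $p=m=1$.

**Scope.** All results are for exact arithmetic, and the constants are not optimized. The optimal rate is proved for the rule above. For the greedy rule of [17], only geometric convergence is proved.

We use two standard bounds for a matrix $F$ with numerical range in $E$. First, $\|(z-F)^{-1}\|\le1/\operatorname{dist}(z,E)$. Second, by Crouzeix and Palencia [6], every rational $f$ without poles in $E$ satisfies
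$$\|f(F)\|\le(1+\sqrt2)\|f\|_E. \tag{6}$$

## 3. Proof of Theorem 1

We first recall the exactness property of rational Krylov spaces:
$$Cf(A)=C_Vf(T)V^*\qquad(f\in\mathcal F). \tag{7}$$
Put $D=Cq(A)^{-1}$. Then $DA^jP=DA^j$ for $0\le j\le k$, so by induction $DA^j=DVT^jV^*$ for these $j$. Hence $C_V=Dq(A)V=DVq(T)$, and (7) follows. In particular,
$$Cf(A)Q=0,\qquad C_Vf(T)L=Cf(A)AQ\qquad(f\in\mathcal F). \tag{8}$$

Next we use a divided difference, as is customary for Sylvester equations [2]. The polynomial $q(w)\nu(z)-\nu(w)q(z)$ is divisible by $z-w$. Therefore
$$q(w)\psi(z)-\nu(w)=(z-w)\sum_i w^if_i(z)\quad\text{with } f_i\in\mathcal F .$$
For matrices $M,Z,F$ of compatible sizes with $q(F)$ invertible, this gives
$$q(M)Z\psi(F)-\nu(M)Z=\sum_iM^i(ZF-MZ)f_i(F). \tag{9}$$

With $M=-T_c^*$, the reduced Riccati equation reads $YT-MY=-C_V^*C_V$. Apply (9) to $(Z,F)=(Y,T)$ and multiply by $L$:
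$$q(M)Y\psi(T)L-\nu(M)YL=-\sum_iM^iC_V^*C_Vf_i(T)L .$$
Apply (9) to $(Z,F)=(C_V^*C,A)$, multiply by $Q$, and use (8):
$$q(M)C_V^*C\psi(A)Q=\sum_iM^iC_V^*C_Vf_i(T)L .$$
Adding these two identities proves (4).

Now take $\nu(z)=\prod_j(z+\bar s_j)$. Then $\psi=r\in\mathcal F$, so $C\psi(A)Q=0$. Also $\nu(M)^{-1}q(M)=r(T_c)^*$. This gives the first identity in (5).

For the second, apply (9) with $M=-A_c^*$ and $(Z,F)=(X,A)$. Here $XA-MX=-C^*C$, so by (8) the right side vanishes after multiplication by $Q$. ∎

## 4. Proof of Theorem 2

**Lemma 5.** If $0\le Z\le\xi I$, then
$$\frac{\|\operatorname{Ric}(Z)\|}{\alpha(2a+\beta^2)}\le\|X-Z\|\le\Big(1+\frac{\beta^2}{2}\Big)\frac{\|\operatorname{Ric}(Z)\|}{\alpha}.$$

*Proof.* The first inequality follows by subtracting $\operatorname{Ric}(X)=0$ and using $2\|A\|+2\xi\|B\|^2\le\alpha(2a+\beta^2)$. For $B=0$, the second follows from $X-Z=\int_0^\infty e^{tA^*}\operatorname{Ric}(Z)e^{tA}dt$.

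Let $B\ne0$ and $\tau=\alpha/\|B\|^2$. Then $\operatorname{Ric}(-\tau I)\ge\alpha\tau I$. For Hermitian $W$ and fixed $x$, the quantity
$$x^*\operatorname{Ric}(W)x=2\operatorname{Re}\big((Ax)^*Wx\big)-\|B^*Wx\|^2+\|Cx\|^2$$
is a concave function of the vector $Wx$.

Let $(Z_1,Z_2)$ be $(X,Z)$ or $(Z,X)$. Let $\theta$ be the least number in $[0,1]$ with
$$Z_2-(1-\theta)Z_1+\theta\tau I\ge0.$$
It exists because $\theta=1$ qualifies. If $\theta>0$, this matrix has a unit null vector $x$, so $Z_2x=(1-\theta)Z_1x+\theta(-\tau x)$. Concavity gives
$$x^*\operatorname{Ric}(Z_2)x\ge(1-\theta)\,x^*\operatorname{Ric}(Z_1)x+\theta\alpha\tau .$$
One of the two residuals is zero, so $\theta\tau\le\|\operatorname{Ric}(Z)\|/\alpha$. This also holds when $\theta=0$. Finally,
$$Z_1-Z_2\le\theta(\xi+\tau)I=\theta\tau(1+\beta^2/2)I.$$
Using both orderings proves the lemma. ∎

**Part (a).** The reduced equation gives
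$$T_c^*Y+YT_c=-C_V^*C_V-K_V^*K_V\le0. \tag{10}$$
Hence, for $\operatorname{Re}s>0$,
$$(T_c-s)^*Y(T_c-s)-(T_c+\bar s)^*Y(T_c+\bar s)=-2\operatorname{Re}s\,(T_c^*Y+YT_c)\ge0 .$$
Applying this to each factor of $r$ yields $r(T_c)^*Yr(T_c)\le Y$. Therefore
$$\|r(T_c)^*Y\|\le\|Y^{1/2}r(T_c)\|\,\|Y^{1/2}\|\le\xi.$$
By (1) and (5), $\|R\|\le\xi\,\|r(T)\|\,a\alpha$. Now use (6) and Lemma 5.

**Part (b).** Let $\widehat Y=V^*XV$. Its reduced residual is $V^*\operatorname{Ric}(PXP)V$. This is obtained from the expression $V^*\operatorname{Ric}(X)V=0$ by replacing $XV$ with $PXV$. Its norm is therefore at most $\alpha(2a+\beta^2)\|XQ\|$. Lemma 5, applied to the reduced equation, gives
$$\|Y-\widehat Y\|\le(1+\beta^2/2)(2a+\beta^2)\|XQ\|.$$
Also $\|X-PXP\|\le2\|XQ\|$. This proves the first inequality, and (5) gives the second.

**Part (c).** Let $T_cx=\lambda x$ with $\|x\|=1$. By (10), $\|K_Vx\|^2\le2\xi|\operatorname{Re}\lambda|$. Hence
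$$\alpha\le-\operatorname{Re}x^*Tx\le|\operatorname{Re}\lambda|+\beta\sqrt{\alpha|\operatorname{Re}\lambda|},$$
which forces $|\operatorname{Re}\lambda|\ge\alpha/(1+\beta)^2$. Also $|\lambda|\le\alpha(a+\beta^2/2)$.

By convexity, every shift satisfies $\operatorname{Re}s\ge\alpha/(1+\beta)^2$ and $|s|\le\alpha(a+\beta^2/2)$. For $z\in E$ we then have $|z-s|\le\alpha(3a+\beta^2)/2$. The claim follows from
$$\Big|\frac{z+\bar s}{z-s}\Big|^2=1-\frac{4\operatorname{Re}s\,|\operatorname{Re}z|}{|z-s|^2}.\qquad∎$$

## 5. Proof of Theorem 3

By Theorem 2(b), we need $\|r(A_c)\|$ to be about $\rho^k$. The matrix $A_c$ may be defective and may have many eigenvalues outside $E$, so we do not compare its eigenvalues with those of $T_c$. We compare two $m\times m$ matrix functions on the imaginary axis instead.

In this section $c$ denotes positive constants depending only on $E,\gamma,\rho$, and
$$\Theta(\ell)=m\sqrt\ell\,\log(2+\ell+\beta).$$

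### 5.1 Comparison on the imaginary axis

Write $S_A=(z-A)^{-1}$ and $S_T=(z-T)^{-1}$, and define
$$\Phi(z)=I+KS_AB,\qquad\Phi_V(z)=I+K_VS_TB_V .$$

**Lemma 6.** For $z\in i\mathbb R$, both matrices are invertible, and
$$\|\Phi(z)^{-1}-\Phi_V(z)^{-1}\|\le a\beta^2(2+\beta^2/4)\,\|r(T)\|.$$

*Proof.* For imaginary $z$, the Riccati equation reads $(z-A)^*X+X(z-A)+K^*K=C^*C$. Multiplying by $(S_AB)^*$ and $S_AB$ gives Kalman's identity
$$\Phi^*\Phi=I+(CS_AB)^*(CS_AB).$$
So $\|\Phi^{-1}\|\le1$, and likewise $\|\Phi_V^{-1}\|\le1$. It therefore suffices to bound $\Phi-\Phi_V$. Since $V^*S_A-S_TV^*=S_TLS_A$,
$$\Phi-\Phi_V=B^*(X-X_V)S_AB+K_VS_TL\,S_AB. \tag{11}$$
Put $\eta=\|r(T)\|$. By Theorem 2(a), the first term has norm at most $a\beta^2(1/2+\beta^2/4)\eta$.

For the second term, the reduced equation gives $(z+T_c^*)Y=Y(z-T)-C_V^*C_V$. Hence
$$K_VS_TL=B_V^*(z+T_c^*)^{-1}\big[YL-C_V^*C_VS_TL\big].$$
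We bound the three pieces.

* We have $z+T_c^*=-(z-T_c)^*$ and $(z-T_c)^{-1}B_V=S_TB_V\Phi_V^{-1}$. Thus $\|B_V^*(z+T_c^*)^{-1}\|\le\|B\|/\alpha$.
* By (1) and Theorem 2(a), $\|YL\|\le a\|C\|^2\eta/2$.
* Let $f(x)=(r(z)-r(x))/(z-x)$. Both $f$ and $xf$ lie in $\mathcal F$, so $C_Vf(T)L=0$ by (8). That is, $r(z)C_VS_TL=C_VS_Tr(T)L$. Since $|r(z)|=1$, we get $\|C_V^*C_VS_TL\|\le a\|C\|^2\eta$.

So the second term of (11) has norm at most $\frac32a\beta^2\eta$. ∎

### 5.2 Counting zeros and choosing a contour

The next lemma is a Jensen and minimum-modulus estimate of classical type. We will apply it to a perturbation determinant, a standard way of counting eigenvalues [7].

**Lemma 7.** Let $f$ be holomorphic near the closed unit disc, with $f(0)=1$ and $|f|\le e^H$ on the disc. Let $0<\sigma\le1/3$. Then $f$ has at most $H/\sigma$ zeros in $|\zeta|\le1-\sigma$, counted with multiplicity. Moreover, for some $t\in[1-2\sigma,1-\sigma]$, we have $|f|\ge e^{-6H/\sigma}$ on $|\zeta|=t$.

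*Proof.* Write $f=e^Hg\prod_j\frac{\zeta-\zeta_j}{1-\bar\zeta_j\zeta}$, where $g$ is zero-free and $|g|\le1$ in the open disc. Evaluating at $0$ gives
$$\sum_j(1-|\zeta_j|)+\log\frac1{|g(0)|}\le H. \tag{12}$$
This proves the count. By Harnack's inequality, $\log(1/|g(\zeta)|)\le(2/\sigma)\log(1/|g(0)|)$ for $|\zeta|\le1-\sigma$.

Let $x=|\zeta_j|$ and $|\zeta|=t$. From $1-\bar\zeta_j\zeta=1-x^2+\bar\zeta_j(\zeta_j-\zeta)$ we obtain
$$\log\Big|\frac{1-\bar\zeta_j\zeta}{\zeta-\zeta_j}\Big|\le\log\Big(1+\frac{2(1-x)}{|t-x|}\Big).$$
The mean of the right side over $t\in[1-2\sigma,1-\sigma]$ is at most $6(1-x)/\sigma$, as two cases show.

* If $1-x\le\sigma/2$, then $|t-x|\ge\sigma/2$, and the right side is at most $4(1-x)/\sigma$.
* Otherwise use $\log(1+y)\le\sqrt y$. The mean of $|t-x|^{-1/2}$ is at most $2\sqrt{2/\sigma}$. This gives the bound $4\sqrt{(1-x)/\sigma}\le6(1-x)/\sigma$.

Choose $t$ at which the sum over $j$ is at most its mean, and use (12). ∎

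### 5.3 One round

**Proposition 8.** Let $r$ be the Blaschke product of the shifts present before a round of length $\ell$. Let $b$ be that of the shifts added in the round. Then there are at most $c\,\Theta(\ell)$ outliers, and
$$\|b(A_c)\|\le e^{c\Theta(\ell)}\big(\rho^\ell+\|r\|_E\big).$$

*Proof.* Put $\chi=\varphi^{-1}$ and $\sigma=\sigma_\ell$. The basis $V$ refers to the space before the round.

*Step 1: the outliers.* Löwner's inequality says that $|g'(w)|\ge1-|w|^{-2}$ for univalent $g(w)=w+O(1)$ on $|w|>1$ [16]. Apply it to a constant multiple of $\chi(1/w)$, and use Koebe's quarter theorem on the disc of radius $|w|-1$ about $w$. This gives
$$\operatorname{dist}(\chi(\zeta),E)\ge c^{-1}(1-|\zeta|)^2 .$$
Hence, on $\{|\varphi|\le1-\sigma\}$,
$$\|S_A\|,\ \|S_T\|\le c\ell,\qquad\|\Phi_V\|\le U:=1+c\beta^2\ell. \tag{13}$$

Apply Lemma 7 to $f(\zeta)=\det\Phi_V(\chi((1-\sigma)\zeta))$, with $H=m\log U$. Here $f(0)=1$ and $H/\sigma\le c\,\Theta(\ell)$. Since
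$$\det\Phi_V(z)=\det(z-T_c)/\det(z-T),$$
the outliers correspond, with multiplicity, to the zeros of $f$ in $|\zeta|\le1-\sigma$. This proves the count.

*Step 2: the contour.* Lemma 7 also gives a curve $\Gamma=\{|\varphi|=t_1\}$, with $1-3\sigma<t_1\le(1-\sigma)^2$, on which
$$\|\Phi_V^{-1}\|\le\frac{\|\Phi_V\|^{m-1}}{|\det\Phi_V|}\le e^{c\Theta(\ell)}. \tag{14}$$
As $t_1>t_0$, the curve lies in the open left half-plane. Cauchy's estimate for $\chi'$ bounds its length by $c/\sigma$.

By convexity of $x\mapsto t_0^x$, we have $t_0^{1/\sqrt\ell}\le1-3\sigma$. So $t_1=t_0^x$ for some $0<x\le1/\sqrt\ell$. The function $|\Pi_\ell\circ\chi|$ is at most $1$ on $|\zeta|=t_0$, and its upper limit as $|\zeta|\to1$ is at most $\gamma\rho^\ell$. The three-circles theorem gives
$$|b|\le|\Pi_\ell|\le(\gamma\rho^\ell)^{1-x}\le\gamma\rho^{\ell-\sqrt\ell}\quad\text{on }\Gamma. \tag{15}$$

*Step 3: the integral.* We have $(z-A_c)^{-1}-S_A=-S_AB\Phi^{-1}KS_A$, which is $O(|z|^{-2})$ at infinity. Cauchy's formula on large left half-discs gives
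$$b(A_c)=b(A)-\frac1{2\pi i}\int_{i\mathbb R}b\,S_AB\,\Phi_V^{-1}KS_A\,dz-\frac1{2\pi i}\int_{i\mathbb R}b\,S_AB\,(\Phi^{-1}-\Phi_V^{-1})KS_A\,dz .$$
By (2) and (6), $\|b(A)\|\le c\rho^\ell$.

In the last integral, $|b|=1$, $\|B\|\|K\|\le\alpha\beta^2/2$ and $\int_{i\mathbb R}\|S_A\|^2|dz|\le c$. By Lemma 6 and (6), its norm is at most $c(1+\beta)^6\|r\|_E$.

In the first integral, $\Phi_V^{-1}=I-K_V(z-T_c)^{-1}B_V$. Its poles are eigenvalues of $T_c$, and their orders are at most the algebraic multiplicities. Every eigenvalue on or outside $\Gamma$ is an outlier, so $b$ vanishes there to at least that order. The integrand is therefore holomorphic between $\Gamma$ and $i\mathbb R$, and we may move the contour to $\Gamma$. By (13)–(15), its norm is at most $e^{c\Theta(\ell)}\rho^\ell$. ∎

### 5.4 Combining the rounds

Let $\ell_j$ be the length of round $j$ and $b_j$ its Blaschke product. Put $r_j=b_1\cdots b_j$ and $r_0=1$. Suppose the first $k$ shifts include $J$ complete rounds, and let $N_J=\ell_1+\dots+\ell_J$.

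Theorem 2(b) applies to any space containing the Krylov space of $r_J$. Combining it with (2), (6) and the first inequality of Lemma 5 gives
$$\mathcal E_k\le c(1+\beta)^6\,\gamma^J\rho^{N_J}\prod_{j=1}^J\|b_j(A_c)\|. \tag{16}$$

**Part (a).** Here $\|r_{j-1}\|_E\le\gamma\rho^{(j-1)^2}\le\gamma\rho^{j^2-2j}$. Proposition 8 gives $\|b_j(A_c)\|\le\rho^{j^2}e^{c\Theta(j^2)}$.

Take $J$ maximal. Then $J^3\le3k$, so
$$\Sigma:=\sum_{j\le J+1}\Theta(j^2)\le c\,m\,k^{2/3}\log(2+k+\beta).$$
The outlier count gives $k\le N_J+(J+1)^2+c\Sigma$, and $(J+1)^2\le2\Sigma$. By (16), $\mathcal E_k\le\rho^{2N_J}e^{c\Sigma}$. After enlarging $c$, this is at most $\rho^{2k}e^{c\Sigma}$.

**Part (b).** Here $\ell_j\le2^{j-1}\le N$, and
$$\|r_{j-1}\|_E\le\gamma^{j-1}\rho^{2^{j-1}-1}\le\gamma^{j-1}\rho^{\ell_j-1}.$$
So $\|b_j(A_c)\|\le\rho^{\ell_j}e^{c\Theta(2^{j-1})}$. Also $\sum_j\Theta(2^{j-1})\le c\,\Theta(N)$. Hence $N\le k\le N+c\,\Theta(N)$, and (16) gives $\mathcal E_k\le\rho^{2N}e^{c\Theta(N)}$. After enlarging $c$, this is at most $\rho^{2k}e^{c\Theta(k)}$. ∎

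## 6. Proof of Theorem 4

In this section $c$ denotes positive constants depending only on $E$ and $\rho'$.

For $x,y$ in the left half-plane, put $d(x,y)=|x-y|/|x+\bar y|$. For distinct points $x_0,\dots,x_k$ there, the Gram matrix $\mathcal G(x)=[-1/(\bar x_i+x_j)]_{i,j}$ is positive definite. Cauchy's determinant formula gives
$$(\mathcal G(x)^{-1})_{jj}=2|\operatorname{Re}x_j|\prod_{i\ne j}d(x_i,x_j)^{-2}.$$
Bounding the norm of the inverse by its trace, we obtain
$$\lambda_{\min}(\mathcal G(x))\ge\frac{\min_j\prod_{i\ne j}d(x_i,x_j)^2}{2(k+1)\max_j|x_j|}. \tag{17}$$

Choose Fekete points $x_0,\dots,x_k\in E$, that is, maximizers of $\prod_{i<j}d(x_i,x_j)$. They are distinct. Each $x_j$ maximizes $\prod_{i\ne j}d(x_i,\cdot)$ over $E$, and this function is the modulus of a Blaschke product of degree $k$. Thus
$$\prod_{i\ne j}d(x_i,x_j)\ge\tau_k\ge\rho_E^k. \tag{18}$$

Fix four distinct points $y_1,\dots,y_4\in E$, independently of $k$. With $\kappa=(k+1)^{-1/2}$, set
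$$A=\operatorname{diag}(x_0,\dots,x_k,y_1,\dots,y_4),\qquad C=(\kappa,\dots,\kappa,1,1,1,1).$$

**Part (a).** For $B=0$, the leading block of $X$ is $\kappa^2\mathcal G(x)$. There is a unit vector $v\in\ker Z$ supported on the first $k+1$ coordinates. Then $\|X-Z\|\ge v^*Xv$, and (17) and (18) give the claim.

**Part (b).** We show that a bounded $B$ can place a closed-loop eigenvalue anywhere on a large circle around $E$. This forces $X$ to reproduce a resolvent vector that $\mathcal U$ approximates poorly.

*Step 1: the circle.* Fix $\theta\in(\rho'/\rho_E,1)$. For $0<\delta<1$, write $x'=(x-\delta)/(1-\delta x)$. This map sends the left half-plane into itself, and
$$x'-y'=\frac{(1-\delta^2)(x-y)}{(1-\delta x)(1-\delta y)} .$$
So $d(x',y')/d(x,y)\to1$ as $\delta\to0$, uniformly for distinct $x,y\in E$. Fix $\delta$ so small that this ratio is at least $\theta$, and that $E$ lies strictly inside the circle $\mathcal C$ with diameter $[-1/\delta,-\delta]$. By (17) and (18),
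$$\lambda_{\min}(\mathcal G(x'))\ge c\,(\theta\rho_E)^{2k}/(k+1). \tag{19}$$

*Step 2: the matrix $B$.* Let $\lambda\in\mathcal C$ and $g(z)=\prod_{i=1}^4(z-y_i)$. Consider the function equal to $g$ on the left half-plane and to $-g$ on the right half-plane. Let $h_\lambda$ be its interpolating polynomial of degree at most three at $\lambda,\bar\lambda,-\lambda,-\bar\lambda$, in the Hermite sense when $\lambda$ is real. Hermite interpolants of a holomorphic function depend continuously on the nodes. So the coefficients of $h_\lambda$ are bounded on $\mathcal C$.

Let $B$ have first $k+1$ entries zero and last four entries $h_\lambda(y_i)/g'(y_i)$. It is real if $E$ is real. By partial fractions, $G(z):=C(z-A)^{-1}B=h_\lambda(z)/g(z)$. Hence $G(\lambda)=1$ and $G(-\bar\lambda)=-1$. Put
$$u=(\lambda-A)^{-1}B,\qquad w_\lambda=-(A^*+\lambda)^{-1}C^* .$$
Both $\|B\|$ and $\|u\|$ are at most a constant $b_0$ independent of $k$ and $\lambda$.

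We have $Cu=1$ and $B^*w_\lambda=\overline{G(-\bar\lambda)}=-1$. Therefore
$$Au-BB^*w_\lambda=\lambda u,\qquad -C^*Cu-A^*w_\lambda=\lambda w_\lambda .$$
Together with the Riccati equation, these give $(A_c^*+\lambda)(w_\lambda-Xu)=0$. Since $A_c$ is stable and $\operatorname{Re}\lambda<0$, we conclude that $Xu=w_\lambda$.

Choose a unit vector $v\perp\mathcal U$ supported on the first $k+1$ coordinates. For every $Z$ with range in $\mathcal U$,
$$\|X-Z\|\ge|v^*(X-Z)u|/b_0=|v^*w_\lambda|/b_0. \tag{20}$$

*Step 3: the choice of $\lambda$.* For real $\omega$, the point $\lambda(\omega)=-(\delta+i\omega)/(1+i\delta\omega)$ lies on $\mathcal C$. For $0\le j\le k$,
$$(w_{\lambda(\omega)})_j=\frac{\kappa\,(1+i\delta\omega)}{(1-\delta\bar x_j)\,(i\omega-\overline{x_j'})}.$$
Average against the probability measure $d\mu=\delta\,d\omega/(\pi(1+\delta^2\omega^2))$. With $\tilde v_j=\kappa v_j/(1-\delta x_j)$, Plancherel's identity and (19) give
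$$\int_{\mathbb R}|v^*w_{\lambda(\omega)}|^2\,d\mu=2\delta\,\tilde v^*\mathcal G(x')\tilde v\ge\frac{c\,(\theta\rho_E)^{2k}}{(k+1)^2}.$$
So some $\lambda\in\mathcal C$ has $|v^*w_\lambda|\ge c(\theta\rho_E)^k/(k+1)$. Since $\theta\rho_E>\rho'$, (20) completes the proof. ∎
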